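\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Regular Foliations by Curves and Touzet's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two cases of Touzet's conjecture for foliations by curves, in every dimension. The first is the case of parabolic leaves, where all Chern numbers of the manifold are shown to vanish. The second is the case of a $\mathbb Q$-effective canonical class of numerical dimension at most one. We also reduce the construction of a counterexample in dimension three to the existence of a certain rational quotient of the square of a curve. The general conjecture is not settled here.
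\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A regular foliation is a strong constraint on a projective manifold, and the constraint is expected to be strongest when the manifold contains many rational curves. Brunella's classification \cite{Bru97} shows that the only regular foliations by curves on rational surfaces are the rulings of the Hirzebruch surfaces. In higher dimension there is the following conjecture of Touzet, recorded by Druel.

\begin{conjecture}[\cite{Dru17}]\label{touzet}
All leaves of a regular foliation on a rationally connected projective manifold are algebraic.
\end{conjecture}

Druel \cite{Dru17} proved the conjecture for weak Fano manifolds. Figueredo \cite{Fig22} proved it for foliations of codimension one on threefolds with nef anti-canonical bundle. The case of a direct summand of the tangent bundle follows from the recent preprint \cite{Ope26}, and the analogous question in positive characteristic is studied by Fassarella, Mendson, dos Santos and Touzet \cite{FMST26}.

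We consider foliations by curves on manifolds of any dimension, with no positivity assumption on $-K_X$ and no splitting assumption on $T_X$. Our results are partial: we neither prove nor disprove Conjecture \ref{touzet}, even in rank one. The first result concerns leaves uniformized by $\CC$, which are called parabolic.

\begin{mainthm}\label{parabolic}
Let $\F$ be a regular foliation by curves on a compact K\"ahler manifold $X$. Assume that the union of the parabolic leaves is not pluripolar. Then all Chern numbers of $X$ vanish. In particular, $\chi(X,\OO_X)=0$ and $X$ is not rationally connected.
\end{mainthm}

When $\F$ is generated by a global vector field, this is Bott's theorem \cite{Bot67}. Foliations with parabolic leaves form a much larger class, and their canonical class can have any numerical dimension; see Example \ref{tautological}.

The second result allows hyperbolic leaves, but restricts the numerical dimension $\nu(K_\F)$.

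\begin{mainthm}\label{nuone}
Let $\F$ be a regular foliation by curves on a projective manifold $X$ of dimension $n\ge2$. Assume that $K_\F$ is nef, that $\nu(K_\F)\le1$ and that $\kappa(K_\F)\ge0$. Then at least one of the following holds.

\noindent\textup{(1)} All Chern numbers of $X$ vanish.

\noindent\textup{(2)} There is a fibration $f:X\to B$ onto a curve whose reduced fibers are smooth and everywhere transverse to $\F$. In particular, $\OO_X(K_\F)$ is a direct summand of $\Omega^1_X$.
\end{mainthm}

The two theorems restrict the possible counterexamples as follows.

\begin{cor}\label{coro}
Let $\F$ be a regular foliation by curves on a rationally connected projective manifold, and suppose that some leaf is not a rational curve. Then the leaves are hyperbolic outside a pluripolar set, $K_\F$ is nef, and either $\nu(K_\F)\ge2$, or $\nu(K_\F)=1$ and $\kappa(K_\F)=-\infty$.
\end{cor}

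Our last result shows that the remaining cases contain a problem about finite groups acting on curves. Let $C$ be a smooth projective curve of genus at least two. Let $G\subset\Aut(C\times C)$ be a finite group which contains an element exchanging the factors, and assume that $G^0=G\cap\Aut(C)^2$ acts freely. The quotient $W=(C\times C)/G$ is smooth. Following Cancian and Frapporti \cite{CF18}, it is called a semi-isogenous mixed surface. Write $\Omega^1_{C\times C}=K_1\oplus K_2$. The group $G$ acts on the line bundle $K_1\otimes K_2\subset S^2\Omega^1_{C\times C}$.

\begin{mainthm}\label{mixed}
In this situation, assume that $G$ does not act freely, and that $K_1\otimes K_2$ has a $G$-invariant section whose zero divisor is smooth. Then there is a smooth projective threefold $X$, with a fibration $X\to W$ whose general fiber is $\PP^1$, which carries a regular foliation by curves having a non-algebraic leaf. In particular, if such a surface $W$ is rational, then Conjecture \ref{touzet} is false in dimension three.
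\end{mainthm}

We do not know whether a rational surface $W$ of this kind exists.

Let us describe the proofs. Bott's vanishing theorem controls the Chern classes of the normal bundle of $\F$. If the line bundle $\F$ also has a holomorphic connection along the leaves, the same argument applies to $T_X$ and kills all its Chern numbers. For Theorem \ref{parabolic}, we obtain this connection by differentiating twice Brunella's simultaneous uniformization of parabolic leaves \cite{Bru10}.

For Theorem \ref{nuone}, we study the divisor of a pluricanonical section of $\F$. If all its components are invariant, they provide the connection. A non-invariant component is transverse to $\F$ by an intersection computation, and integrating the section along the leaves shows that it is a fiber of a fibration. This step adapts an argument used for surfaces by McQuillan and Brunella \cite{McQ08,Bru15}. Then either one fiber is invariant, or all reduced fibers are transverse.

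For Theorem \ref{mixed}, we take the characteristic foliation of a family of conics in the cotangent bundle of $C\times C$. It stays regular at infinity, and the fixed curves of $G$ are leaves. It therefore induces a regular foliation on a resolution of the quotient by $G$.

\section{Preliminaries}

All manifolds are complex and connected.

\subsection{Foliations by curves}

\begin{defn}
A regular foliation by curves on a manifold $X$ is a line subbundle $\F\subset T_X$. Its normal bundle is $N=T_X/\F$, and its canonical class is given by $\OO_X(K_\F)\simeq\F^*$. An effective divisor with local equation $h$ is invariant if $v(h)/h$ is holomorphic for a local generator $v$ of $\F$.
\end{defn}

A flow box is a chart $(z,w)\in\CC\times\CC^{n-1}$ in which $\F$ is generated by $\partial_z$. We write $d_\F:\OO_X\to\F^*$ for the differential along the leaves.

We need the following results of Brunella, which we state only for regular foliations.

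\begin{thm}[\cite{Bru10}]\label{brunella}
Let $\F$ be a regular foliation by curves on a compact K\"ahler manifold $X$. Then exactly one of the following holds.

\noindent\textup{(1)} All leaves are isomorphic to $\PP^1$.

\noindent\textup{(2)} No leaf is isomorphic to $\PP^1$, and the union of the parabolic leaves is pluripolar.

\noindent\textup{(3)} All leaves are parabolic.

In case \textup{(3)}, there is a holomorphic map $\Pi$ from the total space of the line bundle $\F$ to $X$ such that, for every $x\in X$, the restriction $\Pi|_{\F_x}$ is a universal covering of the leaf through $x$ and sends $0$ to $x$.
\end{thm}

\begin{thm}[\cite{BM16}]\label{bm}
Let $\F$ be a regular foliation by curves on a projective manifold. If $K_\F\cdot\Gamma<0$ for an irreducible curve $\Gamma$, then the leaf through a general point of $\Gamma$ is a rational curve.
\end{thm}

\subsection{Connections along the leaves}

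Let $\F$ be a regular foliation by curves on a compact K\"ahler manifold $X$ of dimension $n$. We regard Chern classes as elements of the groups $H^k(X,\Omega^k_X)$, and set
\[
V(\F)=\ker\bigl(H^1(X,\Omega^1_X)\longrightarrow H^1(X,\F^*)\bigr).
\]
If a line bundle $L$ has transition functions $g_{ij}$, then $c_1(L)\in V(\F)$ if and only if the cocycle $d_\F\log g_{ij}$ is a coboundary.

\begin{lemma}\label{invariant}
If $D$ is an invariant effective divisor, then $c_1(\OO_X(D))\in V(\F)$.
\end{lemma}

\begin{proof}
Let $h_i$ be local equations of $D$. The forms $d_\F h_i/h_i$ are holomorphic, and their coboundary is $d_\F\log(h_i/h_j)$.
\end{proof}

The next lemma is a form of Bott's vanishing argument \cite{Bot67,BB70}.

\begin{lemma}\label{bott}
If $c_1(K_\F)\in V(\F)$, then all Chern numbers of $X$ vanish.
\end{lemma}

\begin{proof}
Let $E$ be either $\F$ or $N$. The Atiyah class $a(E)\in H^1(X,\Omega^1_X\otimes\operatorname{End}E)$ maps to zero in $H^1(X,\F^*\otimes\operatorname{End}E)$. For $E=\F$ this is the assumption. For $E=N$ it holds because the transition matrices of $N$ between flow boxes are constant along the leaves. By the exact sequence
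\[
0\longrightarrow N^*\longrightarrow\Omega^1_X\longrightarrow\F^*\longrightarrow0,
\]
the class $a(E)$ lifts to $H^1(X,N^*\otimes\operatorname{End}E)$. Since $\operatorname{ch}_k(E)$ is a constant multiple of $\operatorname{tr}a(E)^k$, the class
\[
\operatorname{ch}_k(T_X)=\operatorname{ch}_k(\F)+\operatorname{ch}_k(N)
\]
lies in the image of $H^k(X,\wedge^kN^*)$. A product of such classes of total degree $n$ lies in the image of $H^n(X,\wedge^nN^*)$. This group is zero, because $N$ has rank $n-1$.
\end{proof}

\section{Regular foliations with parabolic leaves}

This section contains the proof of Theorem \ref{parabolic}. The following example shows that its hypothesis does not bound the numerical dimension of $K_\F$.

\begin{example}\label{tautological}
Let $A$ be an abelian variety of dimension $g$. Let $\PP^{g-1}$ be the space of lines in its Lie algebra, and set $X=A\times\PP^{g-1}$. The tautological line bundle defines a regular foliation $\F$ tangent to the first factor. Its leaves are translates of one-parameter subgroups, so they are parabolic. On the other hand, $K_\F$ is the pullback of a hyperplane, and $\nu(K_\F)=g-1$.
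\end{example}

\begin{lemma}\label{affine}
Let $\F$ be a regular foliation by curves on a compact K\"ahler manifold $X$. If all leaves are parabolic, then $c_1(K_\F)\in V(\F)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the map of Theorem \ref{brunella}. Its fiberwise derivative along the zero section is an automorphism of the line bundle $\F$. After composing with the inverse of this automorphism, we may assume that the derivative is the identity. In a flow box $(z,w)$ we then have, for small $t$,
\[
\Pi\bigl(z,w;\,t\partial_z\bigr)=\Bigl(z+t+\tfrac12a(z,w)t^2+O(t^3),\ w\Bigr),
\]
where $a$ is holomorphic in all variables.

Let $(z',w')$ be another flow box, with $z'=h(z,w)$, and let $a'$ be the corresponding function. Since $t\partial_z=h_zt\,\partial_{z'}$, the two expressions for the $z'$-coordinate of $\Pi$ give
\[
h+h_zt+\tfrac12(h_za+h_{zz})t^2=h+h_zt+\tfrac12a'h_z^2t^2+O(t^3).
\]
Thus $a'h_z=a+h_{zz}/h_z$. In terms of sections of $\F^*$, this says
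\[
a'\,d_\F z'-a\,d_\F z=d_\F\log h_z.
\]
The functions $h_z$ are transition functions of $\F^*$. Hence $c_1(K_\F)\in V(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parabolic}]
The hypothesis excludes cases (1) and (2) of Theorem \ref{brunella}, so all leaves are parabolic. By Lemmas \ref{affine} and \ref{bott}, all Chern numbers of $X$ vanish. The Hirzebruch--Riemann--Roch theorem gives $\chi(X,\OO_X)=0$, whereas a rationally connected projective manifold has $\chi(X,\OO_X)=1$.
\end{proof}

\section{Regular foliations of numerical dimension at most one}

Here we prove Theorem \ref{nuone} and Corollary \ref{coro}. We use the following criterion of Totaro.

\begin{thm}[\cite{Tot00}, Theorem 2.1]\label{totaro}
Let $D_1,D_2,D_3$ be nonzero, connected and pairwise disjoint effective divisors on a projective manifold $X$ whose rational cohomology classes are proportional. Then there is a morphism with connected fibers from $X$ onto a smooth curve such that each $D_i$ is a positive rational multiple of a fiber.
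\end{thm}

Let $X$ and $\F$ be as in Theorem \ref{nuone}. Fix an ample divisor $H$, and for divisors $D,D'$ set
\[
(D,D')=D\cdot D'\cdot H^{n-2}.
\]
Two distinct prime divisors satisfy $(D,D')\ge0$, with equality if and only if they are disjoint. Choose a nonzero section $s\in H^0(X,mK_\F)$ with $m>0$, and write $\operatorname{div}s=\sum a_iD_i$ with $a_i>0$. Since $K_\F$ is nef and $(K_\F,K_\F)=0$, we have
\begin{equation}\label{orthogonal}
(K_\F,D_i)=0\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{transverse}
Suppose that $D=D_1$ is not invariant. Then $D$ is smooth, everywhere transverse to $\F$, and disjoint from the other components $D_i$.
\end{lemma}

\begin{proof}
Let $h$ be a local equation of $D$. The forms $d_\F h|_D$ define a section $\tau$ of $\OO_D(K_\F+D)$. It is nonzero because $D$ is not invariant. Together with \eqref{orthogonal}, this gives
\[
0\le(K_\F+D,D)=(D,D)=-\frac1{a_1}\sum_{i\ne1}a_i(D_i,D)\le0.
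\]
All terms are therefore zero. It follows that $D$ is disjoint from the other components, and that the zero divisor of $\tau$ has degree zero. So $\tau$ vanishes nowhere, which means that $D$ is smooth and transverse to $\F$.
\end{proof}

\begin{lemma}\label{fibration}
Under the assumption of Lemma \ref{transverse}, there is a morphism with connected fibers $f:X\to B$ onto a smooth curve such that $D$ is the support of a fiber.
\end{lemma}

\begin{proof}
Set $a=a_1$. By Lemma \ref{transverse}, we can cover $D$ by flow boxes in which $D=\{z=0\}$ and
\[
s=z^ae(z,w)\,(d_\F z)^m,
\]
where $e$ is a unit. In such a box put
\[
\Phi(z,w)=\left(\int_0^z\zeta^{a/m}e(\zeta,w)^{1/m}\,d\zeta\right)^m.
\]
Termwise integration shows that $\Phi$ is the product of $z^{a+m}$ and a unit near $D$. The integral is the primitive of $s^{1/m}$ along the leaves which vanishes on $D$. Its $m$-th power therefore depends neither on the box nor on the choice of roots. We obtain a holomorphic function $\Phi$ on a neighborhood $U$ of $D$ with divisor $(a+m)D$.

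Since $D$ is compact and connected, we may shrink $U$ so that it is connected and $\Phi$ is a proper map onto a disc. The fibers of the Stein factorization of $\Phi$ are connected, pairwise disjoint and homologous compact divisors, and one of them is supported on $D$. Apply Theorem \ref{totaro} to this fiber and two others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nuone}]
If all the $D_i$ are invariant, or if $\operatorname{div}s=0$, then $c_1(K_\F)\in V(\F)$ by Lemma \ref{invariant}. Alternative (1) follows from Lemma \ref{bott}.

Otherwise, let $D$ be a non-invariant component and let $f:X\to B$ be given by Lemma \ref{fibration}. The map $df:\F\to f^*T_B$ is nonzero, since $D$ is not invariant. Its zero divisor $\Delta$ satisfies
\[
\Delta\sim K_\F-f^*K_B.
\]
A fiber $E$ of $f$ is numerically proportional to $D$, so $(K_\F,E)=0$. Hence $(\Delta,E)=0$ and $(\Delta,\Delta)=0$. The first equality shows that $\Delta$ is supported on fibers. By Zariski's lemma, the second shows that
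\[
\Delta=\sum_{b\in B}c_b\,f^*(b)
\]
with rational numbers $c_b\ge0$. In particular, $c_1(K_\F)$ is a rational multiple of the class of a fiber.

\smallskip
\noindent\emph{Case 1.} Assume that $c_b\ge1$ for some $b$.
Let $t$ be a local coordinate centered at $b$, viewed as a function on $X$, and let $v$ be a local generator of $\F$. Then $v(t)$ is a local equation of $\Delta$, so $v(t)/t$ is holomorphic. Thus $f^*(b)$ is invariant. Lemma \ref{invariant} gives $c_1(K_\F)\in V(\F)$, and Lemma \ref{bott} gives alternative (1).

\smallskip
\noindent\emph{Case 2.} Assume that $c_b<1$ for all $b$.
Write $f^*(b)=\sum m_jE_j$. The order of $v(t)$ along $E_j$ is the integer $c_bm_j<m_j$. It is also at least $m_j-1$, because $v$ is a derivation. Therefore $c_b=1-1/m_j$, and all the $m_j$ have a common value $r$. Locally we can write $t=h^r$, where $h$ is an equation of the reduced fiber. Then
\[
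v(t)=rh^{r-1}v(h)
\]
has the same divisor as $h^{r-1}$, so $v(h)$ is a unit. The reduced fiber is thus smooth and transverse to $\F$. The forms $dh$ generate the saturation of $f^*\Omega^1_B$ in $\Omega^1_X$, and this line subbundle maps isomorphically onto $\F^*$. This is alternative (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The assumption excludes case (1) of Theorem \ref{brunella}, and forces $\dim X\ge2$. Theorem \ref{parabolic} excludes case (3). Hence no leaf is rational, and the leaves are hyperbolic outside a pluripolar set. By Theorem \ref{bm}, the class $K_\F$ is nef. It is not numerically trivial, by Lemma \ref{bott} and the equality $\chi(X,\OO_X)=1$.

Suppose that $\nu(K_\F)=1$ and $\kappa(K_\F)\ge0$. Since $\chi(X,\OO_X)=1$, Theorem \ref{nuone} shows that $\F$ is a direct summand of $T_X$. Then $\F$ has positive degree on a very free rational curve, which contradicts the nefness of $K_\F$.
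\end{proof}

\section{Regular foliations over semi-isogenous mixed surfaces}

This section is devoted to Theorem \ref{mixed}. Set $S=C\times C$, and let $u\in H^0(S,K_1\otimes K_2)$ be a $G$-invariant section with smooth zero divisor. We use local coordinates $x_1,x_2$ on the two factors and write $u=u(x_1,x_2)\,dx_1dx_2$. A covector is written $p_1dx_1+p_2dx_2$. The equation
\[
p_1p_2=u(x_1,x_2)
\]
defines a $G$-invariant hypersurface $Y^\circ\subset T^*S$. It is smooth, since $u$ and $du$ have no common zero. Let $Y$ be its closure in the bundle of lines of $\Omega^1_S\oplus\OO_S$. The general fiber of $Y\to S$ is a smooth conic.

The kernel of the restriction to $Y^\circ$ of the canonical symplectic form is a $G$-invariant regular foliation by curves. It is generated locally by the Hamiltonian vector field
\[
\xi=p_2\,\partial_{x_1}+p_1\,\partial_{x_2}+u_{x_1}\partial_{p_1}+u_{x_2}\partial_{p_2}.
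\]

\begin{lemma}\label{infinity}
The variety $Y$ is smooth, and this foliation extends to a regular foliation $\mathcal G$ on $Y$.
\end{lemma}

\begin{proof}
The complement $Y\setminus Y^\circ$ consists of two disjoint sections of $Y\to S$, which correspond to the lines $K_1$ and $K_2$. Near the first one, the projective bundle has fiber coordinates $w=1/p_1$ and $q=p_2/p_1$, and $Y$ is given by $q=uw^2$. So $Y$ is smooth there, with coordinates $(x_1,x_2,w)$. In these coordinates,
\[
w\xi=uw^2\,\partial_{x_1}+\partial_{x_2}-u_{x_1}w^3\,\partial_w.
\]
This field is holomorphic and nowhere zero. The second section is treated in the same way.
\end{proof}

\begin{lemma}\label{fixed}
Let $\sigma\in G$ be a nontrivial element with a fixed point on $S$. Then $\sigma$ is an involution, and the following hold.

\noindent\textup{(1)} The fixed locus $Y^\sigma$ is a nonempty smooth curve. Near each of its points there are coordinates $(z,y_1,y_2)$ in which $\mathcal G$ is generated by $\partial_z$ and $\sigma(z,y_1,y_2)=(z,-y_1,-y_2)$.

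\noindent\textup{(2)} Every component of $Y^\sigma$ is a compact leaf with infinite holonomy.
\end{lemma}

\begin{proof}
Since $G^0$ acts freely, $\sigma$ exchanges the factors and $\sigma^2=1$. Hence $\sigma(x,y)=(\varphi^{-1}(y),\varphi(x))$ for some $\varphi\in\Aut(C)$. Its fixed locus $R\subset S$ is the graph of $\varphi$, and $N_{R/S}\simeq T_C$. Near a point of $R$, we can choose the coordinates so that $\sigma$ exchanges $x_1$ and $x_2$. It then exchanges $p_1$ and $p_2$, and $u(x_1,x_2)=u(x_2,x_1)$.

The two sections at infinity are exchanged by $\sigma$. Thus $Y^\sigma$ lies in $Y^\circ$ and is given by
\[
x_1=x_2,\qquad p_1=p_2,\qquad p_1^2=u(x_1,x_1).
\]
It is a curve, finite and surjective over $R$. It is smooth because it is the fixed locus of an involution of a manifold. The field $\xi$ is $\sigma$-invariant and nowhere zero, so it is tangent to $Y^\sigma$. Choose a $\sigma$-invariant local transversal with coordinates $(y_1,y_2)$ on which $\sigma$ acts by $-1$, and let $z$ be the time of the flow of $\xi$. This proves (1).

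Let $\Gamma$ be a component of $Y^\sigma$. Its normal bundle in $Y$ is the $(-1)$-eigenbundle of $\sigma$, which is spanned by $\partial_{x_1}-\partial_{x_2}$ and $\partial_{p_1}-\partial_{p_2}$. It therefore surjects onto the pullback of $N_{R/S}$, a line bundle of negative degree. If the holonomy of $\Gamma$ were finite, its normal bundle would become trivial on a finite \'etale cover, and could have no such quotient. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
The stabilizers of $G$ on $Y$ meet $G^0$ trivially, so they have order at most two. The curves $Y^\sigma$ of Lemma \ref{fixed} are therefore pairwise disjoint. Let $Y'\to Y$ be the blow-up of their union, and set $X=Y'/G$.

Away from these curves the action is free. In the coordinates of Lemma \ref{fixed}, the manifold $Y'$ is the product of the $z$-disc with the blow-up of the $(y_1,y_2)$-plane at the origin. The involution acts trivially on the first factor, and on the second it fixes exactly the exceptional curve. Hence $X$ is a smooth projective threefold, and $\partial_z$ descends to a nowhere vanishing vector field. Thus $\mathcal G$ induces a regular foliation $\F$ on $X$. The general fiber of $X\to W$ is a smooth conic.

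Suppose that all leaves of $\F$ are compact. A leaf of $\mathcal G$ is either a component of some $Y^\sigma$ or a finite \'etale cover of a leaf of $\F$. So all leaves of $\mathcal G$ are compact as well. On a compact K\"ahler manifold, a regular holomorphic foliation whose leaves are all compact has finite holonomy groups \cite{EMS77}. Since $G$ does not act freely, this contradicts Lemma \ref{fixed}. Hence $\F$ has a non-algebraic leaf.

Finally, if $W$ is rational, then $X$ is rationally connected by \cite{GHS03}, because the base and the general fiber of $X\to W$ are rationally connected.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{mixed} hold for the symmetric square of $C$. Indeed, the symmetric sections of $K_1\otimes K_2$ have no common zero, so a general one has smooth zero divisor by Bertini's theorem. This surface has positive irregularity and gives no counterexample.
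\end{remark}

\begin{thebibliography}{99}

\bibitem{BB70}
P.~Baum and R.~Bott, \emph{On the zeroes of meromorphic vector-fields}, in: Essays on Topology and Related Topics, Springer, 1970, 29--47.

\bibitem{BM16}
F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.

\bibitem{Bot67}
R.~Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. \textbf{14} (1967), 231--244.

\bibitem{Bru97}
M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 569--594.

\bibitem{Bru10}
M.~Brunella, \emph{Uniformisation of foliations by curves}, in: Holomorphic Dynamical Systems, Lecture Notes in Math. 1998, Springer, 2010, 105--163.

\bibitem{Bru15}
M.~Brunella, \emph{Birational Geometry of Foliations}, IMPA Monographs 1, Springer, 2015.

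\bibitem{CF18}
N.~Cancian and D.~Frapporti, \emph{On semi-isogenous mixed surfaces}, Math. Nachr. \textbf{291} (2018), 264--283.

\bibitem{Dru17}
S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 207--217.

\bibitem{EMS77}
R.~Edwards, K.~Millett and D.~Sullivan, \emph{Foliations with all leaves compact}, Topology \textbf{16} (1977), 13--32.

\bibitem{FMST26}
T.~Fassarella, W.~Mendson, J.~P.~dos Santos and F.~Touzet, \emph{Foliations with small singular set in arbitrary characteristic}, arXiv:2607.18571.

\bibitem{Fig22}
J.~P.~Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds}, Bull. Braz. Math. Soc. (N.S.) \textbf{53} (2022).

\bibitem{GHS03}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{McQ08}
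M.~McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008), 877--1012.

\bibitem{Ope26}
OpenAI, \emph{Integrability of split tangent bundles on rationally connected manifolds}, preprint, 2026, github.com/openai/math.

\bibitem{Tot00}
B.~Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

\end{thebibliography}

\end{document}
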